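\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Large solutions for the fractional Laplacian]{A short proof of the Chen--Felmer--Quaas theorem on large solutions for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Felmer and Quaas on existence, uniqueness and non-existence of solutions to
$$
(-\Delta)^\alpha u+|u|^{p-1}u=f\ \ \mbox{in }\Omega,\qquad u=0\ \ \mbox{in }\Omega^c,\qquad \lim_{x\to\partial\Omega}u(x)=+\infty,
$$
where $\Omega$ is a bounded $C^2$ domain and $\alpha\in(0,1)$. The barriers are estimated by one change of variables. Uniqueness and all the cases of non-existence follow from one elementary maximum principle at the boundary.
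\end{abstract}

\maketitle

\section{Introduction}

Keller \cite{K} and Osserman \cite{O} discovered that $-\Delta u+u^p=0$ has, for every $p>1$, a solution that tends to $+\infty$ at the boundary of a smooth bounded domain. Such solutions are called large. For the fractional Laplacian
$$
Lu(x)=(-\Delta)^\alpha u(x)=\frac12\int_{\R^N}\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{N+2\alpha}}\,dy,\qquad \alpha\in(0,1),
$$
Felmer and Quaas \cite{FQ} obtained large solutions by prescribing unbounded exterior data. Chen, Felmer and Quaas \cite{CFQ} then showed that no such data are needed. They studied the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
Lu+|u|^{p-1}u=f & \mbox{in }\Omega,\\[1mm]
u=0 & \mbox{in }\Omega^c,\\[1mm]
u(x)\to+\infty & \mbox{as }x\in\Omega,\ x\to\partial\Omega,
\end{array}
\right.
\end{equation}
in a bounded domain $\Omega\subset\R^N$, $N\ge2$, and determined its possible power rates of explosion.

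Later work has enlarged the existence theory. Abatangelo \cite{A1,A2} developed an $L^1$ theory based on the Green function and treated general nonlinearities. Chen, Hajaiej and Wang \cite{CHW} used measures supported on the boundary. D\'avila, Quaas and Topp \cite{DQT1,DQT2} extended the barrier method to fully nonlinear operators. The aim of this article is to prove the whole of the main result of \cite{CFQ}, Theorem 1.1 there, by a much shorter argument.

Let $d(x)={\rm dist}(x,\partial\Omega)$. Limits as $x\to\partial\Omega$ are taken from inside $\Omega$, and $u\asymp d^\tau$ stands for
$$
0<\liminf_{x\to\partial\Omega}u\,d^{-\tau}\le\limsup_{x\to\partial\Omega}u\,d^{-\tau}<+\infty .
$$
With $f_\pm=\max\{\pm f,0\}$, the hypotheses on the source are the following.
\begin{itemize}
\item[(H1)] $f\in C^\beta_{loc}(\Omega)$ for some $\beta>0$.
\item[(H2)] $f_+=O(d^{-\frac{2\alpha p}{p-1}})$ and $f_-=o(d^{-\frac{2\alpha p}{p-1}})$ as $x\to\partial\Omega$.
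\item[(H2$^*$)] $f=O(d^{-2\alpha})$ as $x\to\partial\Omega$.
\end{itemize}
We also set
$$
\tau_0=\alpha-1,\qquad p^*=1-\frac{2\alpha}{\tau_0}=\frac{1+\alpha}{1-\alpha}.
$$

\begin{teo}\label{main}
Let $\Omega$ be a bounded domain of class $C^2$, let $\alpha\in(0,1)$ and $p>1$, and let $f$ satisfy {\rm(H1)}.

\noindent{\bf Existence.} If {\rm(H2)} holds and $1+2\alpha<p<p^*$, then \eqref{P} has a solution $u\asymp d^{-\frac{2\alpha}{p-1}}$.

\noindent{\bf Uniqueness.} If in addition $f\ge0$, then $u>0$ in $\Omega$, and no other solution of \eqref{P} has this behavior.

\noindent{\bf Non-existence.} If {\rm(H2$^*$)} holds and $\tau\in(-1,0)$, then \eqref{P} has no solution $u\asymp d^\tau$ in any of these cases:
\begin{itemize}
\item[i)] $1+2\alpha<p<p^*$ and $\tau\notin\{-\frac{2\alpha}{p-1},\tau_0\}$;
\item[ii)] $p\ge p^*$;
\item[iii)] $p\le1+2\alpha$ and $\tau\ne\tau_0$.
\end{itemize}

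\noindent{\bf Special existence.} Let $f\equiv0$, $\frac1{1-\alpha}<p<p^*$ and $\sigma=\tau_0p+2\alpha$. There are $C_1,C_2>0$ such that, for each $t>0$, problem \eqref{P} has a positive solution with
\begin{equation}\label{special}
C_1t^p\,d^{\sigma}\le t\,d^{\tau_0}-u\le C_2t^p\,d^{\sigma}\qquad\mbox{near }\partial\Omega .
\end{equation}
\end{teo}

\begin{remark}
In \cite{CFQ}, $\tau_0$ is defined as the zero of an integral. Its value $\alpha-1$ is well known and is checked in Proposition \ref{sign}. With this value, the lower bound $\max\{p^*+\frac{\tau_0+1}{\tau_0},1\}$ imposed there on $p$ for special existence equals $\frac1{1-\alpha}$.

The arXiv version of \cite{CFQ} states \eqref{special} with exponent $\min\{\sigma,0\}$, with $C_1\ge0$, and without the factors $t^p$. As in the proof given there, that estimate must be read near $\partial\Omega$ and with constants depending on $t$; Remark \ref{dep} shows that this dependence is unavoidable. It follows from \eqref{special}, which is the same estimate for $\sigma\le0$ and a sharper one for $\sigma>0$.
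\end{remark}

The proof in \cite{CFQ} has three laborious steps. The expansion of $L(d^\tau)$ is obtained by bounding several singular integrals from above and from below. Uniqueness is proved by an iteration involving truncations and localized barriers. Non-existence repeats the iteration against barriers built in five regions of the $(p,\tau)$ plane, and that argument assumes $f\ge0$.

We replace the second and third steps by Lemma \ref{OY}, an approximate maximum principle in the spirit of Omori \cite{Om} and Yau \cite{Y}. It allows us to argue as though the upper limit of $u/v$, or of $u/d^\tau$, at the boundary were attained. Penalizing with a more singular function is a classical device, and it is used for large harmonic functions in \cite{DQT2}. The point here is that the penalty need not be a super-solution: it is enough that it be small at the point of maximum. No iteration is needed, and non-existence requires no sign condition on $f$.

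For the first step we straighten the level sets of $d$, which moves the whole error into the kernel. This idea was used by Iannizzotto, Mosconi and Squassina \cite{IMS} for the bounded function $d^\alpha$. The expansion itself is known \cite{CFQ}, and appears with the same remainder as ours in \cite[Proposition 3.1]{DQT1}. The barriers and the sub- and super-solution scheme are those of \cite{CFQ}. No result of these papers is assumed; we only quote the basic linear theory recalled in Section 2.

Section 2 reduces existence to the construction of barriers, and Section 3 computes $L$ on powers of the distance. Existence, uniqueness and non-existence are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries and an existence theorem}

Let $\X$ be the vector space of functions $w\in L^1(\R^N)$ that vanish in $\Omega^c$, are continuous in $\Omega$, and for which $Lw(x)$ exists at each $x\in\Omega$. We write
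$$
h(s)=|s|^{p-1}s,\qquad \cN(w)=Lw+h(w)-f .
$$
A solution of \eqref{P} is a function $u\in\X$ that tends to $+\infty$ at $\partial\Omega$ and satisfies $\cN(u)=0$ at each point of $\Omega$. The definition of $L$ gives at once the following principle.
\begin{itemize}
\item[(M)] If $w\in L^1(\R^N)$ is not a.e.\ zero and attains its maximum over $\R^N$ at a point $x_0$ where $Lw$ exists, then $Lw(x_0)>0$.
\end{itemize}

We use two standard linear facts, taken from \cite[Proposition 1.1 and Corollaries 2.4, 2.5]{RS}. The corollaries are stated there for smooth functions and extend by mollification.
\begin{itemize}
\item[(A)] Let $D$ be a bounded $C^2$ domain and $q\in L^\infty(D)$. The weak solution $G_Dq$ of $Lw=q$ in $D$, $w=0$ in $D^c$, satisfies $\|G_Dq\|_{C^\alpha(\R^N)}\le C\|q\|_{L^\infty(D)}$.
\item[(B)] Let $B'\Subset B$ be balls, and let $w\in L^1(\R^N)\cap L^\infty(B)$ solve $Lw=q\in L^\infty(B)$ in $B$ in the sense of distributions. Then
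$$
\|w\|_{C^\alpha(B')}\le C\big(\|w\|_{L^1(\R^N)}+\|w\|_{L^\infty(B)}+\|q\|_{L^\infty(B)}\big).
$$
If $q$ is H\"older continuous, then $w\in C^{2\alpha+\gamma}_{loc}(B)$ for some $\gamma>0$, and the equation holds pointwise.
\end{itemize}

\begin{remark}
Viscosity solutions, also considered in \cite{CFQ}, form the same class. Indeed, a continuous viscosity solution of $Lw=q$ with $q$ continuous is a distributional solution (see \cite[Section 3.4]{FR} and \cite[Remark 2.11]{RS}). For $q=f-h(w)$, the two parts of (B) then show that the equation holds pointwise.
\end{remark}

\begin{teo}\label{subsuper}
Assume {\rm(H1)}. Let $W\le U$ belong to $\X\cap C^2(\Omega)$ and satisfy $\cN(W)\le0\le\cN(U)$ near $\partial\Omega$. Then there is $u\in\X$ such that
$$
\cN(u)=0\quad\mbox{and}\quad W-Cd^\alpha\le u\le U+Cd^\alpha\qquad\mbox{in }\Omega .
$$
\end{teo}

\begin{proof}
By (A), (B) and (M), the function $\psi=G_\Omega1$ lies in $\X$ and $0\le\psi\le Cd^\alpha$. Since $\cN(W)$ and $\cN(U)$ are continuous in $\Omega$ and $h$ is increasing, for large $\lambda$ the functions $\underline u=W-\lambda\psi$ and $\overline u=U+\lambda\psi$ satisfy $\cN(\underline u)\le0\le\cN(\overline u)$ in all of $\Omega$.

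Put $Tv=\min\{\max\{v,\underline u\},\overline u\}$ and $D=\{x\in\Omega: d(x)>1/n\}$, which is of class $C^2$ for large $n$. By (A), the map
$$
w\mapsto G_D\big(f-L\underline u-h(T(\underline u+w))\big)
$$
is continuous on $C(\overline D)$ and its range is bounded in $C^\alpha(\overline D)$. Schauder's theorem gives a fixed point $w_n$, which we extend by zero. Then $u_n=\underline u+w_n$ solves $Lu_n=f-h(Tu_n)$ in $D$, pointwise by (B). If $u_n-\overline u$ were positive somewhere, it would attain its maximum at a point of $D$, where
$$
0<L(u_n-\overline u)=-\cN(\overline u)\le0 .
$$
Hence $u_n\le\overline u$, and likewise $u_n\ge\underline u$. Thus $\cN(u_n)=0$ in $D$.

By (B) and dominated convergence, a subsequence of $(u_n)$ converges locally uniformly in $\Omega$ and in $L^1(\R^N)$. Its limit $u$ lies between $\underline u$ and $\overline u$, is locally H\"older continuous in $\Omega$, and solves $Lu=f-h(u)$ in the sense of distributions. By (B) it does so pointwise.
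\end{proof}

\section{Estimates for powers of the distance}

Throughout this section $\tau\in(-1,\alpha)$, and $s_+^\tau$ means $s^\tau$ for $s>0$ and $0$ for $s\le0$. Let $e$ be a unit vector, $r>0$ and $\ell(z)=(r+e\cdot z)_+^\tau$. Scaling and integration in the directions orthogonal to $e$ give
\begin{equation}\label{flat}
L\ell(0)=c(\tau)\,r^{\tau-2\alpha},\qquad c(\tau)=a\ {\rm p.v.}\!\int_\R\frac{1-s_+^\tau}{|1-s|^{1+2\alpha}}\,ds,
\end{equation}
where $a=\int_{\R^{N-1}}(1+|y|^2)^{-\frac{N+2\alpha}2}dy$. The function whose zero defines $\tau_0$ in \cite{CFQ} is $-c(\tau)/a$. The following computation is classical; compare \cite[Section 5]{BBC} and \cite[Lemma 3.1]{IMS}.

\begin{proposition}\label{sign}
We have $c(\tau_0)=0$, and otherwise $c(\tau)$ has the sign of $\tau-\tau_0$.
\end{proposition}

\begin{proof}
The half-line $s<0$ contributes $\frac1{2\alpha}$ to the integral. On $(1,\infty)$ we replace $s$ by $1/s$. This alters the excised interval $|s-1|<\eps$ by a set of length $O(\eps^2)$, where the integrand is $O(\eps^{-2\alpha})$, so the principal value is unaffected. We get
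$$
\frac{c(\tau)}a=\frac1{2\alpha}+\int_0^1\frac{(1-s^\tau)(1-s^{2\alpha-1-\tau})}{(1-s)^{1+2\alpha}}\,ds .
$$
For $\tau=\alpha-1$ the integrand is the derivative of $\frac1{2\alpha}(1-s^\alpha)^2(1-s)^{-2\alpha}$, so $c(\tau_0)=0$. Subtracting this case from the general one,
$$
\frac{c(\tau)}a=\int_0^1\frac{(s^\tau-s^\alpha)(s^{\tau_0-\tau}-1)}{(1-s)^{1+2\alpha}}\,ds,
$$
and the integrand has the sign of $\tau-\tau_0$.
\end{proof}

The signed distance to $\partial\Omega$ is $C^2$ near $\partial\Omega$ \cite[Lemma 14.16]{GT}. Fix $\rho\in C^2(\R^N)$, with bounded second derivatives, that agrees with it near $\partial\Omega$ and satisfies $\Omega=\{\rho>0\}$. Define
$$
V_\tau=\rho_+^\tau .
$$
Then $V_\tau\in\X\cap C^2(\Omega)$, and $V_\tau=d^\tau$ at points of $\Omega$ near the boundary.

\begin{proposition}\label{expansion}
As $x\to\partial\Omega$,
$$
LV_\tau=c(\tau)\,d^{\tau-2\alpha}+O(d^{\tau-\alpha}).
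$$
In particular, $LV_{\tau_0}=O(d^{-1})$.
\end{proposition}

\begin{proof}
Let $x\in\Omega$ be near $\partial\Omega$, and put $r=d(x)$ and $e=\nabla\rho(x)$, so that $|e|=1$. All constants below are independent of $x$ and of $\eps>0$. With $\ell$ as in \eqref{flat}, set
$$
F(z)=r^\tau-\ell(z),\qquad \Phi(y)=y+\big(\rho(x+y)-r-e\cdot y\big)e .
$$
Since $r+e\cdot\Phi(y)=\rho(x+y)$, we have the exact identity
$$
V_\tau(x)-V_\tau(x+y)=F(\Phi(y)).
$$
The kernel $K_\eps(y)=(|y|+\eps)^{-N-2\alpha}$ is even. By symmetrization and dominated convergence,
\begin{equation}\label{diff}
LV_\tau(x)-c(\tau)r^{\tau-2\alpha}=\lim_{\eps\to0}\Big(\int_{\R^N}F(\Phi(y))K_\eps(y)\,dy-\int_{\R^N}F(z)K_\eps(z)\,dz\Big).
\end{equation}

We have $\Phi(0)=0$ and $|D\Phi(y)-I|\le M|y|$, where $M=\|D^2\rho\|_\infty$. Hence, for $R=\frac1{2M}$, the map $\Phi$ is a diffeomorphism of $B_R$ onto an open set $E$ with $B_{R/2}\subset E\subset B_{2R}$. The region $|y|\ge R$ contributes to the first integral in \eqref{diff} at most
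$$
C\big(r^\tau+\|V_\tau\|_{L^1}\big)\le Cr^{\tau-\alpha}.
$$
In $B_R$ we substitute $z=\Phi(y)$ and obtain $\int_{\R^N}F\widetilde K_\eps\,dz$, where
$$
\widetilde K_\eps(z)=\frac{K_\eps(y)}{\det D\Phi(y)}\quad\mbox{for }z\in E,\qquad \widetilde K_\eps(z)=0\quad\mbox{for }z\notin E .
$$
For $z\in E$, both $\det D\Phi(y)$ and $(|y|+\eps)/(|z|+\eps)$ lie in $[\frac12,2]$ and equal $1+O(|z|)$. For $z\notin E$ we have $|z|\ge R/2$. Therefore, for all $z\ne0$,
$$
|\widetilde K_\eps(z)-K_\eps(z)|\le C\min\{|z|,1\}\,|z|^{-N-2\alpha}\le C|z|^{-N-\alpha}.
$$
So the remaining part of \eqref{diff} is bounded by
$$
C\int_{\R^N}\frac{|F(z)|}{|z|^{N+\alpha}}\,dz=C'r^{\tau-\alpha}\int_\R\frac{|1-s_+^\tau|}{|1-s|^{1+\alpha}}\,ds .
$$
The last integral converges at $0$, $1$ and $\infty$ because $\tau>-1$, $\alpha<1$ and $\tau<\alpha$, respectively.
\end{proof}

\section{Proof of the existence statements}

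We first note that \emph{if $f\ge0$, every solution of \eqref{P} is positive in $\Omega$}. Otherwise it would attain its minimum over $\R^N$ at a point of $\Omega$. There $h(u)\le0$ and, by (M), $Lu<0$, which contradicts the equation.

\begin{proof}[Proof of Theorem \ref{main} (Existence)]
Let $\tau=-\frac{2\alpha}{p-1}$, so that $\tau p=\tau-2\alpha$. The condition $1+2\alpha<p<p^*$ says that $-1<\tau<\tau_0$, and so $c(\tau)<0$. By Proposition \ref{expansion}, for $k>0$,
$$
d^{-\tau p}\cN(kV_\tau)=k\,c(\tau)+k^p-d^{-\tau p}f+o(1)\qquad\mbox{as }x\to\partial\Omega .
$$
By (H2), near $\partial\Omega$ this is negative for a small $k=k_1$ and positive for a large $k=k_2$. Theorem \ref{subsuper} with $W=k_1V_\tau$ and $U=k_2V_\tau$ gives a solution $u\asymp d^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Special existence)]
The condition on $p$ says that $\tau_0<\sigma<2\alpha-1$. Thus $\sigma<\alpha$, $c(\sigma)>0$ and $\tau_0p=\sigma-2\alpha<-1$. For $U_k=tV_{\tau_0}-kV_\sigma$, Proposition \ref{expansion} gives
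$$
d^{2\alpha-\sigma}\cN(U_k)\to t^p-k\,c(\sigma)\qquad\mbox{as }x\to\partial\Omega .
$$
So Theorem \ref{subsuper} applies to $U=U_{k_1}$ and $W=U_{k_2}$, with $k_1=\frac{t^p}{2c(\sigma)}$ and $k_2=\frac{2t^p}{c(\sigma)}$. It yields a solution, necessarily positive, such that
$$
k_1d^\sigma-Cd^\alpha\le t\,d^{\tau_0}-u\le k_2d^\sigma+Cd^\alpha\qquad\mbox{near }\partial\Omega .
$$
As $\sigma<\alpha$, this is \eqref{special} with $C_1=\frac1{3c(\sigma)}$ and $C_2=\frac3{c(\sigma)}$.
\end{proof}

\section{Proof of uniqueness}

The next lemma is the boundary version of (M) on which the rest of the paper rests.

\begin{lemma}\label{OY}
Let $\tau\in(-1,0)$, and let $w\in\X$ satisfy $\limsup_{x\to\partial\Omega}w\,d^{-\tau}=0$. Then there is a sequence $x_n\to\partial\Omega$ along which
$$
w\,d^{-\tau}\to0\qquad\mbox{and}\qquad\liminf d^{2\alpha-\tau}Lw\ge0 .
$$
\end{lemma}

\begin{proof}
Fix $\mu\in(-1,\tau)$ and $\eta>0$. For $\eps>0$, the function
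$$
w+\eta V_\tau-\eps V_\mu
$$
tends to $-\infty$ at $\partial\Omega$, so it attains its maximum $m_\eps$ over $\Omega$ at some point $x_\eps$. By hypothesis, $w+\eta V_\tau$ is unbounded above. Hence $m_\eps\to+\infty$ as $\eps\to0$, and this forces $x_\eps\to\partial\Omega$.

Take $\eps$ so small that $m_\eps>0$, and that $d<\eta$ and $w\le\eta d^\tau$ at $x_\eps$. At this point
$$
0<\eps d^\mu<w+\eta d^\tau\le2\eta d^\tau,
$$
and in particular $|w|\le\eta d^\tau$. Since $m_\eps$ is also the maximum over $\R^N$, (M) and Proposition \ref{expansion} give, at $x_\eps$,
$$
Lw\ge\eps LV_\mu-\eta LV_\tau\ge-C(\eps d^\mu+\eta d^\tau)\,d^{-2\alpha}\ge-3C\eta\,d^{\tau-2\alpha},
$$
with $C$ independent of $\eta$ and $\eps$. It remains to take $\eta=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Uniqueness)]
Let $u,v\asymp d^\tau$ be two solutions, where $\tau=-\frac{2\alpha}{p-1}$. Both are positive. As $f\ge0$, for every $k>1$ we have
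\begin{equation}\label{uv}
L(u-kv)=kv^p-u^p-(k-1)f\le v^p\big(k-(u/v)^p\big).
\end{equation}

Suppose that $\bar k=\limsup_{x\to\partial\Omega}u/v$, which is finite, exceeds $1$. Lemma \ref{OY} applies to $w=u-\bar kv$, and $u/v\to\bar k$ along the sequence it provides. Since $2\alpha-\tau=-\tau p$, \eqref{uv} gives along this sequence
$$
0\le\liminf d^{2\alpha-\tau}Lw\le(\bar k-\bar k^p)\liminf\,(v\,d^{-\tau})^p<0,
$$
a contradiction. Hence $\bar k\le1$.

Consequently, for each $k>1$, the function $u-kv$ tends to $-\infty$ at $\partial\Omega$. It cannot have a positive maximum, because there the right side of \eqref{uv} would be negative, against (M). Thus $u\le kv$ for all $k>1$, that is, $u\le v$. By symmetry, $u=v$.
\end{proof}

\section{Proof of non-existence}

\begin{proof}[Proof of Theorem \ref{main} (Non-existence)]
Let $u\asymp d^\tau$ be a solution, with $\tau\in(-1,0)$. Denote by $\underline k$ and $\overline k$ the lower and upper limits of $u\,d^{-\tau}$ at $\partial\Omega$. Put
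$$
\nu=2\alpha+(p-1)\tau,\qquad m=\lim_{x\to\partial\Omega}d^\nu\in\{0,1,+\infty\}.
$$
By the equation and (H2$^*$),
$$
d^{2\alpha-\tau}Lu=-d^\nu(u\,d^{-\tau})^p+o(1)\qquad\mbox{as }x\to\partial\Omega .
$$
Apply Lemma \ref{OY} to $u-\overline kV_\tau$ and to $\underline kV_\tau-u$, and use $d^{2\alpha-\tau}LV_\tau\to c(\tau)$. We get $-m\overline k^{\,p}-\overline k\,c(\tau)\ge0$ and $\underline k\,c(\tau)+m\underline k^p\ge0$, that is,
\begin{equation}\label{balance}
m\,\overline k^{\,p-1}\le-c(\tau)\le m\,\underline k^{p-1}.
\end{equation}
In particular $m$ is finite, so $\nu\ge0$. By Proposition \ref{sign}, two possibilities remain.
\begin{itemize}
\item If $\nu>0$, then $c(\tau)=0$. So $\tau=\tau_0$, and $\nu>0$ means $p<p^*$.
\item If $\nu=0$, then $c(\tau)<0$. So $\tau=-\frac{2\alpha}{p-1}\in(-1,\tau_0)$, which means $1+2\alpha<p<p^*$.
\end{itemize}
Each of the cases i), ii) and iii) excludes both.
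\end{proof}

\begin{remark}\label{dep}
Lemma \ref{OY} also identifies the leading coefficients. When $\nu=0$, \eqref{balance} shows that $u\,d^{\frac{2\alpha}{p-1}}\to(-c(\tau))^{\frac1{p-1}}$.

In the setting of special existence, suppose that $\sigma<0$ and that $u$ is any solution for which $w=tV_{\tau_0}-u$ is $O(d^\sigma)$. Then $d^{2\alpha-\sigma}Lw\to t^p$, and the argument leading to \eqref{balance} gives $w\,d^{-\sigma}\to t^p/c(\sigma)$. Hence the factors $t^p$ cannot be removed from \eqref{special}.
\end{remark}

\end{document}
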